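\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\E{{\cal E}}
\def\divg{{\rm div}_\gamma\,}
\def\eps{\varepsilon}
\newcommand\scal[2]{{\langle #1,#2\rangle}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\title{Maximal perimeter of convex sets in infinite dimensional spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In every abstract Wiener space we determine the largest perimeter of a convex set containing a given ball, up to absolute constants and a change of the radius. We obtain a closed formula in Hilbert spaces and the exact order for the Wiener measure. The main tool is an extension of the Ball--Nazarov theorem to arbitrary anisotropic perimeters. We also prove a sharp inequality which covers convex sets with empty interior.
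\end{abstract}

\section{Introduction}

The theory of sets of finite perimeter in an abstract Wiener space $(X,\gamma,H)$ goes back to Fukushima and Hino \cite{F,FH}. Convexity alone does not place a set in this class. Caselles, Lunardi, Miranda and Novaga \cite{CLMN} proved that $P_\gamma(C)<\infty$ whenever $C$ is convex and open, and they exhibited a Hilbert cube of positive measure and infinite perimeter. Their theorem does not say how large $P_\gamma(C)$ can be. For the standard Gaussian measure of $\R^n$ the answer is known: by the theorems of Ball \cite{Ball} and Nazarov \cite{Naz}, the largest perimeter of a convex set is of order $n^{1/4}$.

Here we answer the question in an arbitrary Wiener space. Let $L=x_0+K$, where $x_0\in X$ and $K$ is closed, convex and symmetric; the main example is a ball $B_r(x_0)$. We set $L_t:=x_0+tK$ and
\[
\Gamma(L):=\sup\{P_\gamma(C):\ C\supset L,\ C\text{ closed and convex}\}.
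\]
Let $\delta(L)$ be the $L^2(\gamma)$ norm of the Cameron--Martin distance from $L$. Let $\rho(L)$ be the supremum of the numbers $a$ for which there are $\ell_1,\dots,\ell_m\in X^*$ and a probability vector $(p_i)$ with
\begin{equation}\label{defrho}
\|\ell_i\|_{L^2(\gamma)}\ge a,\qquad \sup_K\ell_i\le\delta(L),\qquad
\sum_{i,j}p_ip_j\exp\Big(\int_X\ell_i\ell_j\,d\gamma\Big)\le2 .
\end{equation}
Our main result, Theorem \ref{main}, is the two--sided estimate
\begin{equation}\label{eqmain}
\frac{\rho(L)-17}{180}\ \le\ \Gamma(L)\ \le\ \frac{26}{(1-t)^{3/2}}\,\rho(L_t),\qquad 0<t<1 .
\end{equation}
It implies that every open convex set $C\supset B_r(x_0)$ satisfies
\begin{equation}\label{eqball}
P_\gamma(C)\le 215\,\Big(\log\frac1{\gamma(B_{r/2}(x_0))}\Big)^{1/4},
\end{equation}
where the exponent $1/4$ is optimal. It also identifies the sets which can replace the balls in the theorem of \cite{CLMN}: $\Gamma(L_t)$ is finite for all $t>0$ if and only if $\gamma(L_t+H)>0$ for all $t>0$.

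Then we turn to explicit formulas. For centered balls of a Hilbert space, Proposition \ref{hilbert} gives $\Gamma$ in terms of the eigenvalues of the covariance, with absolute constants and no change of the radius. For the Wiener measure, Proposition \ref{wiener} shows that, as $r\to0$, $\Gamma(B_r(0))$ is of order $r^{-1/2}$ for the uniform norm, $r^{-p/(2p+1)}$ for the $L^p$ norm with $p\ge2$, and $r^{-2/5}$ for $1\le p\le2$. Keeping track of the constants in \cite{CLMN} gives the bound $r^{-3}$ in all these cases.

For general $K$ the change of scale in \eqref{eqmain} cannot be removed, since the cube of \cite{CLMN} has $\rho<\infty$ and $\Gamma=\infty$. We do not have a complete description of this borderline case. In Proposition \ref{dini} we give a sufficient condition for finite perimeter which applies to it, and which is also necessary for Hilbert cubes of positive measure.

The closest earlier results are finite dimensional. The constants in the Ball--Nazarov theorem were improved in \cite{Raic,IX}. Nazarov \cite{Naz} also found the order of the maximal perimeter for an arbitrary covariance matrix (see \cite{Zh} for an explicit constant), and proved the bound $c\sqrt{\log 2m}$ for polyhedra with $m$ facets (see \cite{KOS}). Upper bounds in terms of the inradius and of the Gaussian width of the set of normals are in \cite{NP} and \cite{CK}. Theorem \ref{aniso} below gives the right order for every anisotropy and every set of normals. The last sum in \eqref{defrho} is the second moment used by Ingster for lower bounds in signal detection \cite{IS}, and the extremal problems in our examples are familiar in that theory \cite{IS,Bar,LS}.

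\section{Notation and preliminary results}\label{secnot}

Throughout, $\gamma$ is a non--degenerate centered Gaussian measure on a separable Banach space $X$, with Cameron--Martin space $H$; our reference is \cite{Bog}. Balls are closed, and $B_r:=B_r(0)$. On $X^*$ we use, besides the dual norm, the inner product $\scal{\ell}{\ell'}:=\int\ell\ell'd\gamma$ and its norm $|\ell|$. The letter $c$ stands for positive constants, absolute unless otherwise stated, and $A\asymp B$ means that $A\le cB$ and $B\le cA$.

The perimeter $P_\gamma(A)$ is the supremum of $\int_A\divg v\,d\gamma$ over the smooth cylindrical fields $v:X\to H$ with $|v|_H\le1$. It is lower semicontinuous under convergence in measure. A \emph{polyhedron} is a finite intersection of closed half--spaces. Every closed convex set is the intersection of a decreasing sequence of polyhedra, so polyhedra suffice in the definition of $\Gamma(L)$.

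An orthonormal basis $\ell_1,\dots,\ell_n$ of a subspace $E\subset X^*$ identifies $E$ with $\R^n$. It also defines a map $\pi=(\ell_1,\dots,\ell_n):X\to\R^n$, which sends $\gamma$ to the standard Gaussian measure $\gamma_n$ and satisfies $P_\gamma(\pi^{-1}A)=P_{\gamma_n}(A)$. In $\R^n$ we have $\divg v={\rm div}\,v-\scal xv$, and for Lipschitz $v$
\begin{equation}\label{skor}
\int\divg v\,d\gamma_n=0,\qquad \int(\divg v)^2d\gamma_n=\int\big(|v|^2+{\rm Tr}\,(\nabla v)^2\big)d\gamma_n .
\end{equation}
We shall use the Poincar\'e inequality ${\rm Var}_{\gamma_n}u\le\int|\nabla u|^2d\gamma_n$, and Pr\'ekopa's theorem that marginals of log--concave functions are log--concave \cite{Pre}.

For a nonempty closed convex set $L\subset X$ we put $h_L(\ell):=\sup_L\ell$ and $\delta(L):=\|d_L\|_{L^2(\gamma)}\in[0,\infty]$, where
\begin{equation}\label{dist}
d_L(x):=\inf\{|v|_H: v\in H,\ x-v\in L\}=\sup\{\ell(x)-h_L(\ell):\ell\in X^*,\ |\ell|\le1\}.
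\end{equation}
The equality is the Hahn--Banach theorem for the sets $L+aB_H$, which are closed because the unit ball $B_H$ of $H$ is compact in $X$. If the supremum is restricted to $E$, it gives the Euclidean distance of $\pi x$ from $\pi L$. Since $X$ is separable, countably many functionals suffice in \eqref{dist}, and monotone convergence yields
\begin{equation}\label{deltafin}
\delta(L)=\sup_{\dim E<\infty}\delta(\overline{\pi L}).
\end{equation}
Talagrand's inequality \cite{Tal} says that the squared quadratic transport distance of a probability measure from $\gamma_n$ is at most twice its relative entropy. Applied to $\gamma_n$ conditioned on $\overline{\pi L}$, it gives
\begin{equation}\label{tal}
\delta(L)^2\le2\log(1/\gamma(L)).
\end{equation}

The \emph{energy} of a finitely supported positive measure $\mu$ on an inner product space is
\begin{equation}\label{energy}
\E(\mu):=\iint e^{\scal{\theta}{\theta'}}d\mu(\theta)d\mu(\theta')
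=\sum_{k\ge0}\frac1{k!}\Big|\int\theta^{\otimes k}d\mu\Big|^2 .
\end{equation}
We call $\mu$ \emph{admissible} if it is a finitely supported probability measure with $\E(\mu)\le2$. In $\R^n$ we have $\E(\mu)=\int Z_\mu^2\,d\gamma_n$, where
\[
Z_\mu(x):=\int e^{\scal\theta x-|\theta|^2/2}d\mu(\theta).
\]

\begin{lemma}\label{elem}
Let $\mu$ be a finitely supported probability measure.
\begin{itemize}
\item[(i)] Conditioning $\mu$ on a set of mass $p$ multiplies the energy by at most $p^{-2}$. For $\lambda\ge1$, the law of $\theta/\lambda$ has energy at most $\E(\mu)^{1/\lambda^2}$.
\item[(ii)] If $|\theta|\ge a>0$ on $\supp\mu$, the law of $\pm a\theta/|\theta|$, with an independent fair sign, has energy at most $\E(\mu)$.
\item[(iii)] If $e_1,\dots,e_m$ are orthonormal, then $\sum_i\int\scal\theta{e_i}^kd\mu\le(k!\,m\,\E(\mu))^{1/2}$.
\item[(iv)] The uniform measure on $\{\pm a/\sqrt m\}^m$ is admissible for $0\le a\le m^{1/4}$.
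\end{itemize}
\end{lemma}
\begin{proof}
Part (i) follows from the positivity of the kernel and Jensen's inequality. In (ii) the new energy is at most $\iint\cosh\scal\theta{\theta'}\,d\mu\, d\mu$, which is the sum of the even terms in \eqref{energy}. For (iii), apply the Cauchy--Schwarz inequality to the diagonal entries of $\int\theta^{\otimes k}d\mu$. In (iv) the energy is $\cosh(a^2/m)^m\le e^{1/2}$.
\end{proof}

\section{The normals of a convex polyhedron}

In this section we work in $\R^n$, and $N:\R^n\to[0,\infty)$ is any positively $1$--homogeneous function. No convexity or continuity is assumed. Let $C$ be a polyhedron with nonempty interior, whose facets have exterior unit normals $\nu_i$ and Gaussian areas $S_i$. We set
\[
P_N(C):=\sum_iN(\nu_i)S_i,\qquad \rho_N:=\sup_{\mu\text{ admissible}}\ \min_{\supp\mu}N ,
\]
and $P_N:=0$ on polyhedra with empty interior. We show that $\sup_CP_N(C)\asymp\rho_N$. A maximum of finitely many affine functions will be called \emph{polyhedral}.

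\begin{lemma}\label{gradient}
If $F\ge0$ is polyhedral, the law $\sigma$ of $\nabla F$ under $\gamma_n$ satisfies $\E(\sigma)\le\int e^{2F}d\gamma_n$.
\end{lemma}
\begin{proof}
Let $\mu\ge\sigma$ be the image of $e^F\gamma_n$ under $\nabla F$. By convexity, for $y\in\R^n$,
\[
\int e^{\scal\theta y}d\mu(\theta)=\int e^{F(x)+\scal{\nabla F(x)}y}d\gamma_n
\le\int e^{F(x+y)}d\gamma_n=\int e^{F(x)}e^{\scal yx-|y|^2/2}d\gamma_n .
\]
Integrating with respect to $\mu(dy)$, we get
$\E(\mu)\le\int e^FZ_\mu\,d\gamma_n\le\|e^F\|_2\,\E(\mu)^{1/2}$.
\end{proof}

The next lemma attaches such a function to any polyhedron. The facets are moved outwards with different speeds, chosen so that all their areas decay at the same exponential rate. The speeds come from a variational problem of the type used for the Gaussian Minkowski problem \cite{HXZ}.

\begin{lemma}\label{defining}
For every polyhedron $C$ with nonempty interior there is a polyhedral function $F\ge0$, vanishing on $C$, such that
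\[
\int e^{2F}d\gamma_n\le5,\qquad P_N(C)\le7\int N(\nabla F)\,d\gamma_n\quad\text{for every }N .
\]
\end{lemma}
\begin{proof}
We may assume $C\ne\R^n$. Let $\nu_1,\dots,\nu_m$ be the normals of the facets, and for $z\in\R^m$ set
\[
C(z):=\{x:\scal x{\nu_i}\le z_i\ \forall i\},\qquad
S_i(z):=\int_{C(z)\cap\{\scal x{\nu_i}=z_i\}}\frac{e^{-|x|^2/2}}{(2\pi)^{n/2}}\,d{\cal H}^{n-1}.
\]
Then $C=C(b)$ for some $b$ with $S_i(b)>0$ for all $i$. Writing $x=z_i\nu_i+y$ with $y\perp\nu_i$, we see from Pr\'ekopa's theorem that $S_i$ is log--concave on $\R^m$. It is also nondecreasing in $z_j$ for $j\ne i$. Since the normals are distinct, Fubini's theorem shows that $V(z):=\gamma_n(C(z))$ is of class $C^1$, with $\partial_iV=S_i$, on the open set where $C(z)$ has nonempty interior.

As $V$ is bounded, the function
\[
w\mapsto V(b+w)-e^{-1}\sum_iw_iS_i(b)
\]
attains its maximum on $[0,\infty)^m$ at some point $w$. If $w_i$ were $0$, the $i$--th partial derivative at $w$ would be at least $(1-e^{-1})S_i(b)>0$. Hence all the $w_i$ are positive, and
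\begin{equation}\label{euler}
S_i(b+w)=e^{-1}S_i(b),\qquad \sum_iw_iS_i(b)\le e ,
\end{equation}
where the inequality follows by comparison with $w=0$. By log--concavity,
\begin{equation}\label{decay}
S_i(b+sw)\ge e^{-s}S_i(b)\quad(0\le s\le1),\qquad S_i(b+sw)\le e^{-s}S_i(b)\quad(s\ge1).
\end{equation}

Let $G(x):=\max_i(\scal x{\nu_i}-b_i)/w_i$, so that $\{G\le s\}=C(b+sw)$, and let $A_i$ be the set where the $i$--th term is the largest. The $A_i$ overlap in null sets. By Fubini's theorem, the image under $G$ of the restriction of $\gamma_n$ to $A_i$ has density $w_iS_i(b+sw)$. We take $F:=\frac14\max\{G,0\}$. By \eqref{euler} and \eqref{decay},
\[
\int e^{2F}d\gamma_n\le e^{1/2}+e\int_1^\infty e^{-s/2}ds=3e^{1/2}<5,
\]
\[
\int N(\nabla F)\,d\gamma_n\ge\sum_i\frac{N(\nu_i)}{4w_i}\int_0^1w_iS_i(b+sw)\,ds\ge\frac{1-e^{-1}}4P_N(C)\ge\frac17P_N(C).\qedhere
\]
\end{proof}

In the opposite direction we use random half--spaces, following Nazarov \cite{Naz}. Here the normals are fixed and the offsets are random, and the classical max--stability of the Gumbel law makes the computation explicit.

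\begin{lemma}\label{gumbel}
Let $\mu=\sum_ip_i\delta_{\theta_i}$ be admissible, with $p_i>0$. There are numbers $c_i\le6$ such that $F(x):=\max_i(\scal{\theta_i}x+c_i)$ satisfies $\gamma_n(0<F<1)\ge1/6$.
\end{lemma}
\begin{proof}
Take independent variables $\xi_i$ with ${\mathbb P}(\xi_i\le s)=\exp(-p_ie^{-s})$, and let $c_i:=\xi_i-|\theta_i|^2/2$. Then ${\mathbb P}(F(x)\le s)=\exp(-e^{-s}Z_\mu(x))$. Jensen's inequality for the probability measure $Z_\mu\gamma_n$ gives
\begin{align*}
{\mathbb E}\,\gamma_n(0<F<1)&=\int_0^1e^{-s}\int Z_\mu\exp(-e^{-s}Z_\mu)\,d\gamma_n\,ds\\
&\ge\int_0^1e^{-s}\exp(-2e^{-s})\,ds=\frac{e^{-2/e}-e^{-2}}2>\frac16+e^{-6}.
\end{align*}
Since ${\mathbb P}(\max_i\xi_i>6)\le e^{-6}$, some realization has both properties.
\end{proof}

\begin{thm}\label{aniso}
For every $n$ and every $N$,
\[
\frac16\,\rho_N\le\sup\{P_N(C):C\subset\R^n\text{ a polyhedron}\}\le24\,\rho_N .
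\]
\end{thm}
\begin{proof}
Let $C$ have nonempty interior, let $F$ be given by Lemma \ref{defining}, and let $\sigma$ be the law of $\nabla F$. Then $\E(\sigma)\le5$ by Lemma \ref{gradient}. Fix $a>\rho_N$ and $\lambda\ge1$, and suppose that $p:=\sigma(N\ge\lambda a)>0$. Conditioning on $\{N\ge\lambda a\}$ and dividing by $\lambda$, we obtain a probability measure on $\{N\ge a\}$, which cannot be admissible. By Lemma \ref{elem}(i), $(5p^{-2})^{1/\lambda^2}>2$. Thus $\sigma(N\ge\lambda a)\le\sqrt5\,2^{-\lambda^2/2}$, a bound which is trivial for $0<\lambda<1$. It follows that
\[
P_N(C)\le7\int N\,d\sigma\le7\sqrt5\,a\int_0^\infty2^{-\lambda^2/2}d\lambda\le24\,a .
\]
Conversely, let $\mu$ be admissible with $N\ge a>0$ on its support, and let $F$ be given by Lemma \ref{gumbel}. Then
\[
\int_0^1P_N(\{F\le s\})\,ds=\int_{\{0<F<1\}}N(\nabla F)\,d\gamma_n\ge a/6.\qedhere
\]
\end{proof}

For $N(\theta)=|\theta|$, parts (iii) and (iv) of Lemma \ref{elem} give $n^{1/4}\le\rho_N\le(4n)^{1/4}$, and we recover the Ball--Nazarov theorem. If $N(\theta)=|\theta|$ on a family of rays and $N=0$ elsewhere, we obtain the order of the largest perimeter of a polyhedron with normals in that family.

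\section{Convex sets containing a given ball}

Let $L=x_0+K$ and $L_t=x_0+tK$, where $K=-K$ is nonempty, closed and convex. In the notation of Sect.~\ref{secnot}, definition \eqref{defrho} reads
\[
\rho(L)=\sup\Big\{\min_{\ell\in\supp\mu}|\ell|:\ \mu\text{ admissible on }X^*,\ h_K\le\delta(L)\text{ on }\supp\mu\Big\}.
\]

We first deal with the center. Let $\mu$ be admissible, with $|\ell|\ge a$ and $h_K\le R$ on its support. After a reflection we may assume that $\{\ell:\ell(x_0)\le0\}$ has mass at least $1/2$. We condition on this set and divide by $2$. The resulting measure $\mu'$ satisfies
\begin{equation}\label{muprime}
|\ell|\ge a/2\ \text{ and }\ h_L(\ell)\le R/2\ \text{ on }\supp\mu',\qquad \iint e^{4\scal\ell{\ell'}}d\mu'd\mu'\le8,
\end{equation}
and it is admissible because $8^{1/4}<2$.

\begin{lemma}\label{rhodelta}
We have $\rho(L)\le\sqrt{6\,\delta(L)}$. If $\delta(L)=\infty$, then $\rho(L)=\infty$.
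\end{lemma}
\begin{proof}
Let $R:=\delta(L)<\infty$, and take $\mu'$ as in \eqref{muprime}. We project on a space $E\simeq\R^n$ containing its support, and put $Z:=Z_{\mu'}$. Since $ue^u\le e^{4u}/(3e)$,
\[
\int|\nabla Z|^2d\gamma_n=\iint\scal\theta{\theta'}e^{\scal\theta{\theta'}}d\mu'd\mu'\le\frac8{3e}<1 .
\]
If $\Pi x$ is the point of $\overline{\pi L}$ nearest to $x$, then $\scal{\Pi x}{\nabla Z(x)}\le RZ(x)/2$. Therefore
\[
\frac{a^2}4\le\int|\theta|^2d\mu'=\int\scal x{\nabla Z}\,d\gamma_n\le\frac R2+\int|x-\Pi x|\,|\nabla Z|\,d\gamma_n\le\frac{3R}2 .
\]
Now let $\delta(L)=\infty$. The linear space $\{h_K<\infty\}$ is infinite dimensional, for otherwise \eqref{dist} would give $d_L(x)\le|\pi(x-x_0)|$ with the corresponding $\pi$. By Lemma \ref{elem}(iv), $\rho(L)\ge m^{1/4}$ for all $m$.
\end{proof}

The inclusion $C\supset L$ restricts the normals of $C$. Nazarov's upper bound rests on the flux of a linear vector field (see \cite{Naz,Zh}); we use instead the gradient of a squared distance.

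\begin{lemma}\label{flux}
Let $X=\R^n$, and let $C\supset L$ be a polyhedron with nonempty interior. Then, for $0<t<1$,
\[
\sum_ih_K(\nu_i)S_i\le\sqrt3\,(1-t)^{-3/2}\,\delta(L_t).
\]
\end{lemma}
\begin{proof}
Put $\eta:=(1-t)/2$ and $d:=d_{L_t}$. Let $\Pi$ be the nearest point projection on $L_{1-\eta}\supset L_t$, and let $v(x):=x-\Pi x$. Then $|v|\le d$, and $\nabla v$ is symmetric with $0\le\nabla v\le I$ a.e. On the $i$--th facet we have $\scal{x-x_0}{\nu_i}\ge h_K(\nu_i)$, so that $\scal v{\nu_i}\ge\eta\,h_K(\nu_i)$. By the divergence theorem, and since $\divg v$ has mean zero,
\begin{equation}\label{eqflux}
\eta\sum_ih_K(\nu_i)S_i\le\int_C\divg v\,d\gamma_n\le\frac12\|\divg v\|_2 .
\end{equation}
The point $\Pi x$ maximizes $\scal\cdot{v(x)}$ on $L_{1-\eta}$. Hence
\[
|v|^2+(1-\eta)h_K(v)=\scal{x-x_0}v\le d\,|v|+t\,h_K(v),
\]
which gives $h_K(v)\le d^2/(4\eta)$. Moreover $x-y\in v(x)-v(y)+2K$ for all $x,y$, and so
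\[
\int{\rm Tr}\,(\nabla v)^2d\gamma_n\le\int{\rm div}\,v\,d\gamma_n=\iint\scal{x-y}{v(x)}\,d\gamma_nd\gamma_n\le\int\big(|v|^2+2h_K(v)\big)d\gamma_n .
\]
By \eqref{skor}, $\|\divg v\|_2^2\le(2+\frac1{2\eta})\delta(L_t)^2\le3\delta(L_t)^2/(1-t)$. We conclude by \eqref{eqflux}.
\end{proof}

The polyhedra given by Lemma \ref{gumbel} need not contain $L$. We correct this by adding a convex function which is almost constant with respect to $\gamma$, but is much smaller on $L$.

\begin{lemma}\label{lower}
Let $\mu$ be admissible on $\R^n$, with $|\theta|\ge a$ on its support. Let $u:\R^n\to\R$ be convex, with $\|\nabla u\|_2\le1$ and mean $\bar u$, and let $A\subset\R^n$ satisfy
\[
\scal\theta x+u(x)\le\bar u-10\qquad\forall x\in A,\ \theta\in\supp\mu .
\]
Then $A$ lies in a closed convex set of perimeter at least $(a-4)/90$.
\end{lemma}
\begin{proof}
We may assume $a>4$. Take $F$ from Lemma \ref{gumbel}. The function $G:=F+u$ is convex, and $G\le\bar u-4$ on $A$. By the Poincar\'e and Chebyshev inequalities, $\Omega:=\{0<F<1,\ |u-\bar u|<4\}$ has measure at least $\frac16-\frac1{16}>\frac1{10}$. The coarea formula gives
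\[
\int_{\bar u-4}^{\bar u+5}P_{\gamma_n}(\{G\le s\})\,ds\ge\int_\Omega|\nabla G|\,d\gamma_n\ge a\gamma_n(\Omega)-\gamma_n(\Omega)^{1/2}\ge\frac{a-4}{10},
\]
so one of these sublevel sets has the required properties.
\end{proof}

\begin{thm}\label{main}
In every abstract Wiener space, for every $L=x_0+K$ as above and every $t\in(0,1)$,
\[
\frac{\rho(L)-17}{180}\le\Gamma(L)\le\frac{26}{(1-t)^{3/2}}\,\rho(L_t).
\]
\end{thm}
\begin{proof}
We start with the upper bound, and write $\delta:=\delta(L_t)$. If $\delta=0$ then $L=X$, and if $\delta=\infty$ then $\rho(L_t)=\infty$. So let $0<\delta<\infty$, and fix $a>\rho(L_t)$. A polyhedron containing $L$ has the form $\pi^{-1}(C)$, where $C\supset\overline{\pi L}$ is a polyhedron of some $\R^n$. We may assume that $C$ has nonempty interior. Define
\[
N(\theta):=|\theta|\quad\text{if }a\,h_K(\theta)\le\delta|\theta|,\qquad N(\theta):=0\quad\text{otherwise}.
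\]
If there were an admissible measure on $\{N\ge a\}$, Lemma \ref{elem}(ii) would produce one on $\{|\theta|=a,\ h_K\le\delta\}$. Since $h_{tK}\le h_K$, this contradicts $a>\rho(L_t)$. Hence $\rho_N\le a$. Every unit vector satisfies $1\le N(\nu)+a\,h_K(\nu)/\delta$. Thus Theorem \ref{aniso}, Lemma \ref{flux} and \eqref{deltafin} give
\[
P_{\gamma_n}(C)\le P_N(C)+\frac a\delta\sum_ih_K(\nu_i)S_i\le24\,a+\sqrt3\,(1-t)^{-3/2}a ,
\]
and the upper bound follows.

If $\delta(L)<44$, then $\rho(L)<17$ by Lemma \ref{rhodelta}, and the lower bound is trivial. Otherwise, let $\mu$ be admissible with $|\ell|\ge a$ and $h_K\le R$ on its support, where $R$ is finite and $44\le R\le\delta(L)$. The number $a$ can be taken arbitrarily close to $\rho(L)$; when $\delta(L)=\infty$ it can be taken arbitrarily large, by the proof of Lemma \ref{rhodelta}. Take $\mu'$ as in \eqref{muprime}. By \eqref{deltafin} there is $E\simeq\R^n$ containing $\supp\mu'$ such that the distance $u$ from $\pi L$ has $\|u\|_2\ge3R/4$. This function is convex and $1$--Lipschitz, so $\bar u\ge3R/4-1$. For $x\in\pi L$ and $\theta\in\supp\mu'$,
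\[
\scal\theta x+u(x)\le R/2\le\bar u-10 .
\]
Lemma \ref{lower} gives $\Gamma(L)\ge(a-8)/180$.
\end{proof}

\begin{cor}\label{cormain}
For $0<t<1$,
\[
\Gamma(L)\le\frac{64}{(1-t)^{3/2}}\,\delta(L_t)^{1/2},\qquad
\Gamma(L)\le\frac{76}{(1-t)^{3/2}}\Big(\log\frac1{\gamma(L_t)}\Big)^{1/4}.
\]
Moreover, $\Gamma(L)<\infty$ if $\gamma(L_t+H)>0$ for some $t\in(0,1)$, and $\Gamma(L)=\infty$ if $\gamma(L+H)=0$.
\end{cor}
\begin{proof}
The estimates follow from Theorem \ref{main}, Lemma \ref{rhodelta} and \eqref{tal}. If $\gamma(L_t+H)>0$, then $\gamma(L_t+kB_H)>0$ for some $k$, and $\delta(L_t)\le k+\delta(L_t+kB_H)<\infty$ by \eqref{tal}. If $\gamma(L+H)=0$, then $d_L=\infty$ a.e., so that $\rho(L)=\infty$.
\end{proof}

The boundary of an open convex set is negligible \cite[Sect.~4]{CLMN}, so the choice $t=1/2$ gives \eqref{eqball}.

\subsection{Hilbert spaces}

Let $X$ be an infinite dimensional Hilbert space, and let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of the covariance of $\gamma$. Here quadratic functions can be used in place of $d_L$, and the radius need not be changed.

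\begin{prop}\label{hilbert}
For $0<r^2<\sum_j\lambda_j$, define $\kappa>0$ and $\Lambda$ by
\[
\sum_j\frac{\lambda_j}{1+\kappa\lambda_j}=r^2,\qquad \Lambda:=\max_{m\ge1}\,\min\big\{m^{1/4},\sqrt{\kappa\lambda_m}\big\}.
\]
Then $1+\Gamma(B_r)\asymp1+\Lambda$, with absolute constants.
\end{prop}
\begin{proof}
Let $x_j$ be the coordinates along the eigenvectors, normalized to have variance $1$. For $t\ge1$ put
\[
q_j:=\kappa\lambda_j,\qquad a_j(t):=\frac{tq_j}{1+tq_j},\qquad D_t^2:=\sum_ja_j(t)^2,
\]
and write $a_j:=a_j(1)$, $D:=D_1$, $T:=\sum_ja_j$. Then $B_r=\{\sum_jq_jx_j^2\le T\}$. If $q_m\ge1$ then $m\le4D^2$, and therefore
\begin{equation}\label{LD}
\Lambda\le\max\{1,\sqrt{2D}\}.
\end{equation}

For the lower bound we may assume $\Lambda\ge16$, so that $D\ge128$. Let $m$ attain the maximum defining $\Lambda$, and let $\mu$ be the measure of Lemma \ref{elem}(iv) on the first $m$ coordinates, with $a=\Lambda/6$. For $n\ge m$, the convex function
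\[
u(x):=\frac1{3D}\sum_{j\le n}\Big(a_j+\frac{a_j^2}2\Big)x_j^2
\]
has $\|\nabla u\|_2\le1$, and its mean tends to $\frac T{3D}+\frac D6$ as $n\to\infty$. We have $q_j-a_j-a_j^2/2\ge q_ja_j/2$, which is at least $q_m/4$ for $j\le m$. Hence, for $x\in B_r$ and $\theta\in\supp\mu$,
\[
\scal\theta x+u(x)\le\frac T{3D}+\scal\theta x-\frac{q_m}{12D}\sum_{j\le m}x_j^2\le\frac T{3D}+\frac{3D|\theta|^2}{q_m}\le\frac T{3D}+\frac D{12}.
\]
Since $D/12>10$, Lemma \ref{lower} applies for large $n$, and $\Gamma(B_r)\ge(\Lambda-24)/540$.

For the upper bound we may assume $D\ge1$. Indeed, otherwise we decrease $r$ until $D=1$; this does not decrease $\Gamma(B_r)$, and the new $\Lambda$ is at most $\sqrt2$ by \eqref{LD}. It suffices to consider polyhedra $C\supset B_r$ depending on finitely many $x_j$, because truncating the defining functionals preserves the inclusion and gives sets converging in measure. Let $F$ be given by Lemma \ref{defining}, and write $\theta=\nabla F(x)$. We claim that
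\begin{equation}\label{quad}
\Big\|\sum_jb_jx_j\theta_j\Big\|_2\le c\qquad\text{whenever }\sum_jb_j^2\le1 .
\end{equation}
By convexity, $\pm\frac14\sum_jb_jx_j\theta_j\le F((s_jx_j)_j)$ with $s_j=1\pm b_j/4$. The law of $(s_jx_j)_j$ has a density whose squared $L^2(\gamma)$ norm is $\prod_j(1-(s_j^2-1)^2)^{-1/2}\le2$. Since $\|F\|_4\le c$, the Cauchy--Schwarz inequality gives \eqref{quad}.

Let $m$ be the first index with $q_m\le\sqrt m$, so that $(m-1)^{1/4}\le\Lambda$. Let $\theta'$ be the vector with entries $\theta_j$ for $j\ge m$ and $0$ for $j<m$. Lemmas \ref{gradient} and \ref{elem}(iii) give $\int|\theta-\theta'|\,d\gamma\le(10m)^{1/4}$. To estimate $\theta'$, set
\[
U_t:=T-\sum_j\frac{q_jx_j^2}{(1+tq_j)^2},\qquad
Y_t:=\frac{\big|\sum_ja_j(t)x_j\theta_j\big|+\big|\sum_ja_j(t)x_j\theta'_j\big|}{D_t},
\]
and $\Omega_t:=\{U_t\ge D_t^2/(2t)\}$. By \eqref{quad}, $\|Y_t\|_2\le c$. As $a_j\le a_j(t)\le ta_j$,
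\[
\int U_t\,d\gamma\ge\sum_ja_ja_j(t)\ge\max\{1,D_t^2/t\}\ge D_t/\sqrt t .
\]
The coefficient of $x_j^2$ in $U_t$ has modulus at most $a_j(t)/t$, so the fourth central moment of $U_t$ is at most $c(D_t/t)^4$. By Markov's inequality, $\gamma(X\setminus\Omega_t)\le ct^{-2}$.

We now show that
\begin{equation}\label{high}
|\theta'|\le8(1+\sqrt{tq_m})\,Y_t\qquad\text{a.e. on }\Omega_t .
\end{equation}
We may suppose $|\theta'|>Y_t$. Put $\eps:=D_t/(8(1+\sqrt{tq_m}))$ and $y_j:=(1-a_j(t))x_j+\eps\theta'_j/|\theta'|$. Since $q_j(1-a_j(t))=a_j(t)/t$,
\[
\sum_jq_jy_j^2\le T-U_t+\frac{2\eps D_t}t+q_m\eps^2\le T .
\]
Thus $y\in B_r$ and $F(y)=0\le F(x)$. By convexity $\scal\theta{y-x}\le0$, whence $\eps|\theta'|\le D_tY_t$. This is \eqref{high}.

For a.e. $x$ we apply \eqref{high} with the first $t=4^k$, $k\ge0$, such that $x\in\Omega_t$. A given $k$ occurs on a set of measure at most $c\,16^{-k}$. By the Cauchy--Schwarz inequality,
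\[
\int|\theta'|\,d\gamma\le c(1+\sqrt{q_m})\sum_{k\ge0}2^k4^{-k}\le c\,m^{1/4}.
\]
Finally $P_\gamma(C)\le7\int|\theta|\,d\gamma\le c\,m^{1/4}\le c(1+\Lambda)$.
\end{proof}

For instance, if $\lambda_j$ is of order $j^{-\alpha}$ with $\alpha>1$, then as $r\to0$ the number $\kappa$ is of order $r^{-2\alpha/(\alpha-1)}$, and $\Gamma(B_r)$ is of order $r^{-\alpha/((\alpha-1)(2\alpha+1))}$.

\subsection{The classical Wiener space}

Let $\gamma$ be the law of Brownian motion $W$ on $X=L^p(0,1)$, $1\le p<\infty$, or, for $p=\infty$, on the space of continuous functions on $[0,1]$ vanishing at $0$. In this subsection constants may depend on $p$.

\begin{prop}\label{wiener}
As $r\to0$ we have $\Gamma(B_r)\asymp r^{-\beta}$, where $\beta=2/5$ for $1\le p\le2$ and $\beta=(2+1/p)^{-1}$ for $2\le p\le\infty$.
\end{prop}
\begin{proof}
By Theorem \ref{main} it suffices to prove that $\rho(B_r)\asymp r^{-\beta}$. Let $q$ be the exponent conjugate to $p$. Each $\ell\in X^*$ is a Wiener integral $\int f\,dW$ with $f(1)=0$. We have $|\ell|=\|f\|_2$ and $\|\ell\|_{X^*}=\|f'\|_q$, where the last norm is the total variation if $q=1$.

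Fix $\psi\in C_c^\infty(0,1)$ with $\|\psi\|_2=1$. For $j\le m$, let $\ell_j$ correspond to $f(s)=\sqrt m\,\psi(ms-j+1)$. These functionals are orthonormal, and
\begin{equation}\label{bumps}
\Big\|\sum_j\theta_j\ell_j\Big\|_{X^*}=\|\psi'\|_q\,m^{3/2-1/q}\,\|\theta\|_{\ell^q}.
\end{equation}
Taking $\theta_j=\pm m^{-1/2}$ in \eqref{dist} gives $d_{B_r}\ge m^{-1/2}\sum_j|\ell_j|-\|\psi'\|_q\,rm$. With $m$ a small multiple of $r^{-2}$, we get $\delta(B_r)\ge c/r$. The reverse inequality follows from \eqref{tal} and the classical estimate $-\log{\mathbb P}(\max|W|\le r)\asymp r^{-2}$. So the constraint in the definition of $\rho(B_r)$ is $\|\ell\|_{X^*}\le R$ with $R\asymp r^{-2}$, and we must show that $\rho(B_r)^2\asymp R^\beta$.

The measure of Lemma \ref{elem}(iv) with $a=m^{1/4}$ is carried by functionals of dual norm $c\,m^{5/4}$, by \eqref{bumps}. Hence $\rho(B_r)^2\ge cR^{2/5}$. Next let $m=k^2$, and split the indices into $k$ blocks of length $k$. In each block choose one index and one sign, uniformly and independently. Let $\theta$ have these signs at these indices, and vanish elsewhere. Its law has energy $(1+(\cosh1-1)/k)^k\le2$. Since $|\theta|^2=k$ and the dual norm is $c\,k^{2+1/p}$, we get $\rho(B_r)^2\ge cR^{1/(2+1/p)}$.

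For the upper bound we may assume $1\le q\le2$, because $\|f'\|_2\le\|f'\|_q$ for $q\ge2$. Let $\mu$ be admissible and carried by $\{\|f'\|_q\le R\}$. Let $\theta_I$ be the coefficient of $f$ along the normalized Haar function of the dyadic interval $I$. Then $|\theta_I|\le|I|^{1/2}\int_I|f'|$, and so
\[
\sum_{|I|=2^{-j}}|\theta_I|^q\le R^q\,2^{-j(3q/2-1)} .
\]
Put $s_j:=\sum_{|I|=2^{-j}}\int\theta_I^2\,d\mu$. By Lemma \ref{elem}(iii), both $s_j$ and $\sum_{|I|=2^{-j}}\int\theta_I^4\,d\mu$ are at most $c\,2^{j/2}$. Define $J$ by $2^{J/2}=R^\beta$, that is, $R^q2^{-J(3q/2-1)}=2^{J/2}$. Write $2=\alpha q+4(1-\alpha)$, where $\alpha=2/(4-q)\in[2/3,1]$. For $j\ge J$, H\"older's inequality gives
\[
s_j\le c\,\big(R^q2^{-j(3q/2-1)}\big)^\alpha\,2^{j(1-\alpha)/2}\le c\,2^{J/2}\,2^{-(j-J)/6}.
\]
The coefficient of the constant function contributes at most $2$, again by Lemma \ref{elem}(iii). Thus $\int|\ell|^2d\mu\le2+\sum_js_j\le cR^\beta$.
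\end{proof}

The case $p=\infty$ shows that the exponent $1/4$ in \eqref{eqball} cannot be lowered.

\section{Convex sets with empty interior}

The cube $C$ of \cite[Sect.~5]{CLMN} is symmetric and has positive measure, so $\rho(C)<\infty$ by Lemma \ref{rhodelta} and \eqref{tal}. Since $P_\gamma(C)=\infty$, no bound for $\Gamma(L)$ in terms of $\rho(L)$ holds in general. Sets of this kind can be studied through their outer dilates. The proof in \cite[Sect.~4]{CLMN} uses a bound $\gamma((1+\eps)C\setminus C)=O(\eps)$; we show that roughly the square root of this rate suffices. No symmetry is needed.

We put $k(u):=u/\sqrt{u^2-1}$ for $u>1$, $k(\infty):=1$, and $k:=0$ on $[0,1]$.

\begin{prop}\label{dini}
Let $C\ni0$ be closed and convex, and let $f(x):=\inf\{t>0:x\in tC\}\in[0,\infty]$. Then
\begin{equation}\label{eqdini}
P_\gamma(C)\le\sqrt{\frac2\pi}\int_Xk(f)\,d\gamma ,
\end{equation}
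with equality for half--spaces. In particular, $C$ has finite perimeter if
\begin{equation}\label{dinicond}
\int_0^1\gamma\big((1+\eps)C\setminus C\big)\,\eps^{-3/2}\,d\eps<\infty .
\end{equation}
\end{prop}
\begin{proof}
First let $C=\{x\in\R^n:\scal x{\nu_i}\le b_i\ \forall i\}$, with finitely many distinct unit vectors $\nu_i$ and $b_i>0$. Put $\theta_i:=\nu_i/b_i$. Up to null sets, the polyhedra $A_i:=\{f=\scal x{\theta_i}\ge1\}$ partition the complement of $C$. The function $M(z):=e^{z^2/2}\int_z^\infty e^{-s^2/2}ds$ is decreasing, with $M(0)=\sqrt{\pi/2}$ and $M'=zM-1$. Hence the bounded field
\[
v_i:=M\big(b_i\sqrt{f^2-1}\big)\,\nu_i
\]
satisfies $\divg v_i=-k(f)$ on $A_i$. The exterior normal of $A_i$ along $A_i\cap A_j$ is a positive multiple of $\theta_j-\theta_i$. On this interface
\[
\scal{v_i-v_j}{\theta_i-\theta_j}\ge(|v_i|-|v_j|)(|\theta_i|-|\theta_j|)\ge0,
\]
because $|v_i|$ and $|\theta_i|$ both decrease as $b_i$ increases. We apply the divergence theorem on each $A_i$ and sum. The interfaces give a nonpositive contribution, so $-\int k(f)\,d\gamma_n\le-M(0)P_{\gamma_n}(C)$, which is \eqref{eqdini}. A half--space has no interfaces, so equality holds; when its boundary contains $0$, both sides are $1/\sqrt{2\pi}$.

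In general, $C=\bigcap_j\{\ell_j\le1\}$ for a sequence in $X^*$, and $f_n:=\max\{0,\ell_1,\dots,\ell_n\}$ increases to $f$. For $\eta>0$ the function $k_\eta(u):=\eta^{-1}\int_1^{1+\eta}k(u/t)\,dt$ is bounded and continuous on $[0,\infty]$. We apply \eqref{eqdini} to the polyhedra $\{f_n\le t\}$, which decrease to $tC$. By lower semicontinuity and Fatou's lemma,
\[
\frac1\eta\int_1^{1+\eta}P_\gamma(tC)\,dt\le\sqrt{\frac2\pi}\int_Xk_\eta(f)\,d\gamma .
\]
For $1\le t<u<\infty$ we have $k(u/t)\le k(u)\sqrt{(u-1)/(u-t)}$, which implies $k_\eta\le2k$. Also $k_\eta\to k$ pointwise as $\eta\to0$, and $tC$ decreases to $C$ as $t\downarrow1$. So \eqref{eqdini} follows by dominated convergence and lower semicontinuity. Finally, $k(u)\asymp1+(u-1)^{-1/2}$ for $u>1$, so by Fubini's theorem the right--hand side of \eqref{eqdini} is finite exactly when \eqref{dinicond} holds.
\end{proof}

\begin{rmk}
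Condition \eqref{dinicond} is also necessary for a Hilbert cube $C=\{|\ell_j|\le r_j\ \forall j\}$ of positive measure, where the $\ell_j\in X^*$ are orthonormal. By the Borel--Cantelli lemma, almost every point violates only finitely many constraints. Hence $k(f)\le\sum_jk(|\ell_j|/r_j)$ a.e., and $\int k(f)\,d\gamma\le\sum_je^{-r_j^2/2}$. On the other hand, conditioning on $\ell_1,\dots,\ell_n$ as in \cite[Sect.~5]{CLMN} gives $P_\gamma(C)\ge\gamma(C)\sqrt{2/\pi}\,\sum_{j\le n}e^{-r_j^2/2}$ for all $n$. So for such cubes the two sides of \eqref{eqdini} differ at most by the factor $\gamma(C)$.
\end{rmk}

\end{document}
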